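\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bra{\langle}
\def\ket{\rangle}
\def\cC{{\cal C}}
\def\cU{{\cal U}}
\def\cX{{\cal X}}
\def\vac{\varnothing}
\def\dist{{\rm dist}}

\begin{document}
\title{Virtual Pairs and the Linear Rise and Saturation\\ of the Inter-quark Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The potential between a static quark and antiquark is derived from the Hamiltonian of $SU(3)$ lattice QCD in three space dimensions, with any number of virtual pairs and gluons retained. When the coupling and the sea-quark mass exceed a fixed constant in lattice units, we prove that the on-axis potential is $V(r)=\min(\sigma r+c,\,2M)$, up to an error that falls faster than any power of $r$. The error bound is uniform in the coupling, the mass and the volume. We calculate the leading contribution of the pairs to $\sigma$, which is negative, and show that pairs make $V$ bounded above at every coupling and mass. The confining pair term reported by Chigodaev and Darewych is shown to vanish identically.
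\end{abstract}

\section{Introduction}

Quarkonium spectra are well described by a potential with a linearly rising part \cite{Cornell}. Chigodaev and Darewych \cite{CD} sought to obtain this part from a Hamiltonian of QCD, using a trial state with one virtual pair. They reported a linear segment and attributed it to the pair. In the older picture of Kogut and Susskind \cite{KS}, a string of colour flux produces the rise and pairs break the string. That picture is supported by a strong-coupling model that sums a selected class of graphs \cite{Drummond}, by lattice simulations \cite{Bali,Bulava}, and by studies of one-dimensional systems \cite{Surace,Gupta}.

The rigorous results are more limited. The area law and the convergent expansions for the string tension and the potential in \cite{OS,Munster,FV} concern theories without dynamical quarks. General stability theorems \cite{Yarotsky} locate a level to within a fixed fraction of its unperturbed energy, which for a string of length $r$ is an error proportional to $r$. The theory of metastable states \cite{YSL} bounds lifetimes, but does not give the ground-state energy near a level crossing.

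In this paper we determine the potential without truncating the Fock space. For lattice QCD at strong coupling with massive sea quarks we prove that
\be
\big|V(r)-\min(\sigma r+c,\,2M)\big|\le C_p\,r^{-p}\qquad\hbox{for every }p,
\label{main}
\ee
where $2M$ is the energy of two isolated mesons. The constant $C_p$ depends only on $p$. The linear range can therefore be arbitrarily long, and (\ref{main}) holds through the point where the string breaks. To our knowledge this is the first proof of the string-breaking form of the potential in a non-Abelian gauge theory with dynamical quarks. The precise statement is Theorem~\ref{T2}.

We use quasi-adiabatic continuation \cite{HW,BMNS}, the way it is combined with relative bounds and a continuity argument in proofs of gap stability \cite{BH,MZ}, and Dobrushin's idea of counting only the irregular parts of an interface \cite{Dobrushin}. The new step is to apply one transformation to all arrangements of sources at once. Short strings, which are stable, then control long strings, which are not.

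\section{QCD Hamiltonian and Reformulation}

We take the Hamiltonian of \cite{KS}, with one staggered quark field, on the periodic lattice $(\mathbb Z/\ell\mathbb Z)^3$ with $\ell$ even and unit spacing. It is the case $\lambda=1$ of
\begin{gather}
H_\lambda=H_0+\lambda W,\qquad
H_0=\frac{g^2}{2}\sum_{\rm links}{\bf E}^2+m\sum_x\nu_x,\qquad W=\sum_xW_x,\\
W_x=\frac12\sum_{\mu}\eta_\mu(x)\big(\psi_x^\dagger U_{x,\mu}\psi_{x+\hat\mu}+{\rm h.c.}\big)
-\frac1{g^2}\sum_{\mu<\mu'}\big({\rm tr}\,U_{x,\mu\mu'}+{\rm h.c.}\big).
\end{gather}
Here $U_{x,\mu}\in SU(3)$, $U_{x,\mu\mu'}$ is the plaquette product, and $\eta_\mu(x)=(-1)^{x_1+\dots+x_{\mu-1}}$. A site is even or odd according to $x_1+x_2+x_3$. With $n_x=\psi_x^\dagger\psi_x$, the number $\nu_x=n_x$ counts quarks on even sites, and $\nu_x=3-n_x$ counts antiquarks on odd sites. A translation by an even vector, combined with sign changes of $\psi$, is a symmetry that permutes the $W_x$. We put
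\be
s=\tfrac23g^2,\qquad \Delta=\min(s,m),\qquad \gamma=\Delta/10 .
\ee
A link in the representation $3$ or $\bar3$ has electric energy $s$, and every other non-trivial representation has more. Except in Section~4, $\Delta$ is assumed to exceed a large absolute constant. In particular $\gamma\ge1$ and $\|W_x\|\le23$.

Throughout, $f$ denotes a bounded non-increasing function on $[0,\infty]$ that decays faster than any power. The function $f$, the constants $C$ and those implied by $O(\cdot)$ may change from line to line. They never depend on $g,m,\ell,r$ or $\lambda\in[0,1]$. Distances are taken in the maximum norm, and $Q_R(x)=\{y:|y-x|<R\}$. An operator is supported in $Q$ if it involves only the sites of $Q$ and the links joining them.

The reformulation is the following unitary transformation \cite{HW,BMNS}. Fix a real even Schwartz function $w$ with $\int w=1$ whose Fourier transform is supported in $[-1,1]$. Let $\kappa$ be the odd function equal to $\int_t^\infty w$ for $t>0$. With $\tau_t(A)=e^{itH_\lambda}Ae^{-itH_\lambda}$, define
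\be
F_x=\int dt\,\gamma w(\gamma t)\,\tau_t(W_x),\qquad
D_x=\int dt\,\kappa(\gamma t)\,\tau_t(W_x).
\ee
Let $\partial_\lambda\cU=iD\,\cU$, where $D=\sum_xD_x$ and $\cU=1$ at $\lambda=0$. Since $\kappa'=\delta-w$, integration by parts gives $i[H_\lambda,D_x]=F_x-W_x$. Hence $\partial_\lambda(\cU^\dagger H_\lambda\cU)=\sum_xG_x$ with $G_x=\cU^\dagger F_x\cU$, and
\be
H^R\equiv\cU^\dagger H_\lambda\cU=H_0+\sum_xZ_x,\qquad Z_x=\int_0^\lambda d\lambda'\,G_x(\lambda').
\label{HR}
\ee
These operators are gauge invariant and make no reference to static sources. Thus (\ref{HR}) holds, with the same $Z_x$, whichever sources are present. We need two properties of $Z_x$.

\medskip\noindent{\it Gapped ground states.}
Suppose that, for given sources and all $\lambda'\le\lambda$, the ground state $\Psi_{\lambda'}$ is non-degenerate with a gap of at least $\gamma$. By the choice of $w$, $F_x$ has no matrix elements between levels that differ by $\gamma$ or more, so $F_x\Psi_{\lambda'}=\bra W_x\ket\Psi_{\lambda'}$. The ground state $\cU^\dagger\Psi_{\lambda'}$ of $H^R$ is then an eigenvector of $\partial_\lambda H^R$. By first-order perturbation theory its projector does not depend on $\lambda'$. It follows that the ground state $\Omega$ of $H_0$ is also that of $H^R$, and
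\be
Z_x\Omega=\bra\Omega|Z_x|\Omega\ket\,\Omega,\qquad
\bra\Omega|G_x(\lambda)|\Omega\ket=\bra\Psi_\lambda|W_x|\Psi_\lambda\ket .
\label{exact}
\ee

\medskip\noindent{\it Locality.}
Let a superscript $Q$ mean that only the $W_y$ supported in $Q$ are kept in the construction, and put $Z_{x,R}=Z_x^{Q_R(x)}$. This operator is supported in $Q_R(x)$, vanishes for $R=0$, and does not depend on $\ell$ if $R\le\ell/2$. With no assumption on gaps,
\be
\|Z_x-Z_{x,R}\|\le f(R).
\label{loc}
\ee
This is a standard consequence of the Lieb--Robinson bound. We recall the argument to show that it is uniform in $g$ and $m$.

The bound is needed in the following form \cite{NSY}. Let $\varphi(d)$ be $e^{-d}(1+d)^{-4}$, or $(1+d)^{-p}$ with $p>3$. Consider an evolution generated by single-site and single-link terms together with bounded terms $\Phi_X(t)$, even in the fermions, such that $\sum_{X\ni y,z}\|\Phi_X\|\le J\varphi(|y-z|)$. Then even operators $A,A'$ with disjoint supports $X,X'$ obey
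\be
\|[A(t),A']\|\le C_\varphi\|A\|\|A'\|\,e^{C_\varphi J|t|}\sum_{y\in X,\,z\in X'}\varphi(|y-z|).
\label{LR}
\ee
The single-site and single-link terms, here $H_0$, are removed by the interaction picture and do not affect the constants.

Let $d=\dist(y,Q^c)$. Duhamel's formula and (\ref{LR}) show that $\tau_t(W_y)$ differs from its $Q$ version by at most $C\min(1,e^{C|t|-d})$. Splitting the time integrals at $|t|=d/2C$ gives $\|F_y-F_y^Q\|+\|D_y-D_y^Q\|\le f(d)$. Telescoping over cubes centred at $y$ then shows that (\ref{LR}) applies, for every $p$, to the evolution generated by $D$.

Now take $Q=Q_R(x)$ and $A=F_x^{Q_{R/2}(x)}$, which is within $f(R)$ of both $F_x$ and $F_x^Q$. The conjugates of $A$ by $\cU$ and by $\cU^Q$ differ by at most $\sup\sum_y\|[D_y-D_y^Q,\tilde A]\|$, where $\tilde A$ is $A$ evolved by $D$ over part of $[0,\lambda]$. The terms with $|y-x|<3R/4$ contribute $f(R)$ because $D_y-D_y^Q$ is small. The others contribute $f(R)$ by (\ref{LR}). This proves (\ref{loc}).

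\section{Physical States}

A sector is specified by $q=0,1$ or $2$ static sources. A static antiquark is a colour factor $\bar3$ at an even site, and a static quark is a factor $3$ at an odd site. For $q=2$ they sit at $0$ and $r\hat1$, or at an even translate of these points, with $r$ odd and $\ell\ge4r$. Physical states obey Gauss's law at every site. The baryon number is not restricted. The potential is
\be
V(r)=E(r)-E_0,
\ee
where $E(r)$ and $E_0$ are the lowest eigenvalues of $H_1$ for $q=2$ and $q=0$.

A {\it configuration} $\cC$ assigns an irreducible representation to each link and a value of $\nu_x$ to each site. A link with a non-trivial representation is said to carry flux. By the Peter--Weyl theorem, the physical states with configuration $\cC$ form a tensor product over sites. The factor at $x$ is the space of singlets formed from the six link ends, the fermions and any source at $x$. Functions of $\cC$, such as $H_0$, will be regarded as diagonal operators. Two configurations {\it agree} at $x$ if they have the same $\nu_x$, the same source and the same six representations there.

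The following configurations, which we call {\it models}, have exactly one singlet at each site. Each defines a unit vector $\Omega_\pi$.
\begin{itemize}
\item The vacuum $\vac$ has no flux and $\nu\equiv0$.
\item The meson configuration $B$ has no flux, $\nu=1$ at each source and $\nu=0$ elsewhere. For $q=0$ we set $B=\vac$.
\item The string $S$ has $\nu\equiv0$ and triplet flux on the $r$ links between the sources.
\item A line $\Gamma$ has $\nu\equiv0$, no sources, and flux oriented like that of $S$ along a closed straight line parallel to the first axis.
\end{itemize}

Let $P$ project, in any sector, on the configurations that agree with a model $\pi$ on a cube $Q$. Every vector in the range of $P$ has the form $\chi_\pi\otimes\phi$, where $\chi_\pi$ is the product of the unique singlets at the sites of $Q$. An even operator $A$ supported in $Q$ acts on the first factor only. Hence $\|AP\|\le\|A\Omega_\pi\|$, and $A$ has the same expectation value in all these states. Define
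\be
e_x(\pi)=\bra\Omega_\pi|Z_x|\Omega_\pi\ket,\qquad v_x(\pi)=\|(Z_x-e_x(\pi))\Omega_\pi\| .
\ee
Take $Q=Q_R(x)$ and use (\ref{loc}). For any model $\pi'$ that agrees with $\pi$ on $Q_R(x)$ we obtain
\begin{gather}
|e_x(\pi)-e_x(\pi')|\le f(R),\qquad v_x(\pi)\le v_x(\pi')+f(R),\label{compare}\\
\|(Z_x-e_x(\pi))P\|\le v_x(\pi)+f(R).\label{transfer}
\end{gather}

For $q=2$ let $\Pi$ project on the configurations with $\nu\equiv0$, and for $q\le1$ let $\Pi=0$. The excitation energy is
\be
K=H_0-sr\,\Pi-qm\,(1-\Pi).
\ee
We now attach to each configuration a set $\cX$ of {\it defects}, whose size is controlled by $K$.

\medskip\noindent{\it Configurations with $\Pi=0$.}
Let $\cX$ be the set of sites where $\cC$ and $B$ disagree. Each site touched by flux accounts for at least $s/2$ of the electric energy. By Gauss's law, any other site of $\cX$ has $\nu=3$. If there are $j$ such sites, then $\sum\nu_x\ge q+j$. For $j\ge1$ this follows from $3j\ge 2+j$. For $j=0$ it follows from the vanishing of the total triality, which excludes $\sum\nu_x=0$ when $q=1$ and $\sum\nu_x=1$ when $q=2$. Therefore
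\be
K\ge\tfrac12\Delta\,|\cX| .
\label{countB}
\ee

\medskip\noindent{\it Configurations with $\Pi=1$.}
Here we cannot count the sites that disagree with $S$, because a piece of string of any length can be moved sideways at a cost of only $2s$. Let layer $j$ consist of the links from the plane $x_1=j$ to the plane $x_1=j+1$. For $0\le j<r$, call the layer regular if it has exactly one flux link, in the same representation as $S$. Call any other layer regular if it has no flux. A plane is {\it good} if $j\ne0,r$, no flux link lies in it, and both adjacent layers are regular. Let $b$ be the number of bad planes, and let $\cX$ be the set of sites in bad planes that are touched by flux. We claim that
\be
K\ge s\quad\hbox{and}\quad b+|\cX|\le CK/s\qquad\hbox{for }\cC\ne S .
\label{countS}
\ee

By Gauss's law, the total triality through a layer differs from that of $S$ by the same amount in every layer. Suppose first that this amount is non-zero. Then the number $n$ of flux links is at least $\ell-r\ge3r$. So $K\ge s(n-r)\ge\frac23sn\ge\frac12s\ell$, while $b\le\ell$ and $|\cX|\le2n$.

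Suppose next that it is zero. Then each layer with $0\le j<r$ contains a flux link, and we mark one in each. Every unmarked flux link adds at least $s$ to $K$. So does a marked link that is alone in an irregular layer, since the next representation of the same triality has energy $5s/2$. There are therefore at most $K/s$ links of these two kinds, and at least one if $\cC\ne S$. Each spoils at most two planes. Hence $b\le2+2K/s$ and $|\cX|\le2b+2K/s$, which proves (\ref{countS}).

\section{Multi-Component Quark-Antiquark Trial States}

We first consider what trial states with virtual pairs can show. The linear segment in \cite{CD} comes from the term $V_2$ of Section~5 of that paper, which is proportional to
\be
e^{r/A}\!\int\! d{\bf p}_1\,e^{-i{\bf p}_1\cdot{\bf r}/A}\!\int\!
\frac{d{\bf p}_3\,d{\bf p}_4\,d{\bf p}_5\;T({\bf p}_1,{\bf p}_3,{\bf p}_4,{\bf p}_5)}
{({\bf p}_3-{\bf p}_1)^2({\bf p}_4+{\bf p}_1)^2({\bf p}_3^2+1)^2({\bf p}_4^2+1)^2({\bf p}_5^2+1)^4}.
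\ee
Here $A$ is a scale parameter and $T$ is a linear combination of triple products ${\bf p}_i\cdot{\bf p}_j\times{\bf p}_k$. At fixed ${\bf p}_1$ the inner integral converges absolutely. Reflect ${\bf p}_3,{\bf p}_4,{\bf p}_5$ in a plane containing ${\bf p}_1$. The measure and the denominator are unchanged and $T$ changes sign. Hence $V_2\equiv0$. The curves in \cite{CD} are non-zero because each triple product was replaced by the product of the three moduli before integration.

A trial state built on the exact vacuum shows that pairs in fact prevent unlimited growth. The screening idea is old \cite{KS}, and the construction below makes it quantitative. Let $\Psi$ be a normalized ground state for $q=0$. At the origin define
\be
a_{1i}=\psi_i^\dagger\,(3-n)^{-1/2}\,{\bf 1}_{n\le2},\qquad
a_{2i}=\frac1{2\sqrt3}\,\epsilon_{ijk}\psi_j\psi_k\,{\bf 1}_{n=3}.
\ee
Both transform like $\psi_i^\dagger$, and $\sum_{\alpha,i}a_{\alpha i}^\dagger a_{\alpha i}=1$. Define $\bar a_{\beta j}$ at $r\hat1$ by exchanging $\psi$ and $\psi^\dagger$. Contraction with the colour indices of the sources gives four physical states,
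\be
\Psi_{\alpha\beta}=\sum_{i,j}a_{\alpha i}\,\bar a_{\beta j}\Psi\otimes|\bar\imath,j\ket,\qquad
\sum_{\alpha,\beta}\|\Psi_{\alpha\beta}\|^2=1 .
\ee
By the variational principle, $E(r)\le\sum\bra\Psi_{\alpha\beta}|H_1|\Psi_{\alpha\beta}\ket$.

Every term of $H_1$ that commutes with $a$ and $\bar a$ contributes its vacuum value. This includes all electric and plaquette terms. The two mass terms at the sources increase by at most $m$ each. The hopping terms at a source add up to $\frac12\sum_i(\psi_i^\dagger\zeta_i+{\rm h.c.})$, where $\{\zeta_i,\zeta_j^\dagger\}=6\delta_{ij}$. This sum has norm $3\sqrt6/2$, so its contribution changes by at most $3\sqrt6$. (For $r=1$ the shared link is counted once, which only lowers the bound.) We have proved the following.

\begin{theorem}\label{T1}
For all $g>0$, $m\ge0$, odd $r$ and even $\ell\ge4r$, one has $V(r)\le2m+6\sqrt6$.
\end{theorem}

\section{Strong Coupling and Extraction of the Inter-quark Potential}

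A linear rise requires a lower bound on the energy, which no trial state provides. We shall bound $H^R$ from both sides by diagonal operators. Put $E_\pi=\bra\Omega_\pi|H^R|\Omega_\pi\ket$. Comparison with the vacuum by means of (\ref{compare}) gives
\be
E_S-E_\vac=sr+O(r),\qquad E_B-E_\vac=qm+O(1).
\label{rough}
\ee

Fix $r$ and $\ell$, and let $L=\min(r,m/s)$. The {\it reference sectors} are those with $q\le1$, and those with $q=2$ and odd separation $r'\le L$, in all positions. There are finitely many. In each, $H_0$ has a non-degenerate ground state with a gap of at least $\Delta/2$. This state is $\Omega_B$ for $q\le1$ and $\Omega_S$ for $q=2$. We make an assumption, which will be removed at the end of this section:
\begin{quote}
(G) In every reference sector, $H_{\lambda'}$ has a non-degenerate ground state with a gap of at least $\gamma$ for all $\lambda'\le\lambda$.
\end{quote}

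\noindent{\it The models are approximate eigenvectors.}
Define $R_x^*(\pi)$ as follows. It is infinite for the vacuum and for a single meson. For two mesons it is the distance from $x$ to the farther source. For $S$ or a line it is the larger of $L$ and the distance from $x$ to the flux. Then
\be
v_x(\pi)\le f(R_x^*(\pi)).
\label{approx}
\ee
Indeed, by (G) and (\ref{exact}), $v_x$ vanishes for the ground state of each reference sector. By (\ref{compare}) it suffices to find such a state that agrees with $\pi$ on a large cube around $x$.

Two mesons agree with one meson on any cube that misses the farther source. A string or line agrees with the vacuum on any cube that misses its flux. Finally, let $2R+1$ be the largest odd integer not exceeding $L$. On $Q_R(x)$, a line agrees with its segment of length $2R+1$ that starts at the even site in plane $x_1-R$ or $x_1-R-1$. The same is true of $S$, if the segment is shifted where necessary to lie within $S$. This segment is the ground state of a reference sector. For $L<1$ the bound $f(L)$ is trivial. This proves (\ref{approx}).

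\medskip\noindent{\it Reduction to diagonal operators.}
Suppose that a model $\pi_x(\cC)$ has been chosen for each site and each configuration. Let $R_x(\cC)$ be the integer part of the smaller of two numbers: $R_x^*(\pi_x)$, and the distance from $x$ to the sites where $\cC$ and $\pi_x$ disagree. Fix $x$, let $P_R$ project on the configurations with $R_x=R$, and let $Y=Z_x-e_x(\pi_x)$.

The models have at most $C(1+R)^2$ different restrictions to $Q_R(x)$. Applying (\ref{compare}), (\ref{transfer}) and (\ref{approx}) to each restriction gives $\|YP_R\|\le f(R)$. Since $Y$ is self-adjoint, $\|P_RYP_{R'}\|\le\sqrt{f(R)f(R')}$. The Cauchy--Schwarz inequality then gives
\be
|\bra\phi|Y|\phi\ket|\le\Big(\sum_R\sqrt{f(R)}\,\|P_R\phi\|\Big)^2\le C\sum_R\sqrt{f(R)}\,\|P_R\phi\|^2 .
\ee
The function $\sqrt f$ also decays faster than any power. Summing over $x$, we find
\be
\pm\Big(H^R-H_0-\sum_xe_x(\pi_x)\Big)\le\sum_xf(R_x).
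\label{form}
\ee

\medskip\noindent{\it Choice of the models.}
If $\Pi=0$, take $\pi_x=B$ for all $x$. Then $\sum_xe_x(\pi_x)=E_B-qm$, and by (\ref{countB})
\be
\sum_xf(R_x)\le C|\cX|+f(r)\le CK/\Delta+f(r).
\label{errB}
\ee
The term $f(r)$ arises because the farther source is at distance at least $r/2$. It is absent for $q\le1$.

If $\cC=S$, take $\pi_x=S$. Then $\sum_xe_x(\pi_x)=E_S-sr$ and $\sum_xf(R_x)\le rf(L)$.

There remains the case $\Pi=1$, $\cC\ne S$. By Gauss's law, the flux crosses a good plane with $0<j<r$ straight through at a single site. For $x$ in such a plane let $\pi_x$ be the line through that site. For all other $x$ let $\pi_x=\vac$.

With this choice $\cC$ agrees with $\pi_x$ on every cube $Q_R(x)$ that contains no defect. If no flux touches the cube, both agree with the vacuum there. Otherwise a site touched by flux lies on a straight segment, which continues in both directions until it reaches a defect. The segment therefore crosses the whole cube. All planes that meet the cube are then good, and they contain no other flux. Consequently, by (\ref{countS}),
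\be
\sum_xf(R_x)\le C|\cX|+rf(L)\le CK/s+rf(L).
\label{errS}
\ee

To evaluate the energy, note that the sum of $e_x(\Gamma)-e_x(\vac)$ over a plane is $O(1)$. By translation symmetry it depends only on the parity of the site where $\Gamma$ crosses the plane. Let $\bar\delta$ be the mean of its two values. The parity alternates along each run of consecutive good planes, and there are at most $b$ runs. Hence
\be
\sum_x\big(e_x(\pi_x)-e_x(\vac)\big)=r\bar\delta+O(b).
\ee
The same rule for $\pi_x$ can be applied to $S$, with $b=2$ and the two sources as the only defects. By (\ref{compare}) this gives $\sum_x(e_x(S)-e_x(\vac))=r\bar\delta+O(1)$. Subtracting and using (\ref{countS}),
\be
\sum_xe_x(\pi_x)=E_S-sr+O(K/s).
\label{enS}
\ee
The term proportional to $r$ has cancelled, however far the string has moved sideways.

We insert (\ref{errB}), (\ref{errS}) and (\ref{enS}) in (\ref{form}), and take $\Delta$ so large that $C/\Delta\le\frac12$. The result is
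\be
\pm\Big(H^R-E_S\,\Pi-E_B\,(1-\Pi)-K\Big)\le\tfrac12K+rf(L)\,\Pi+f(r)\,(1-\Pi).
\label{key}
\ee
Recall that $K$ vanishes on $\Omega_S$ and $\Omega_B$, and is at least $\Delta/2$ on their orthogonal complement.

\medskip\noindent{\it Removal of assumption (G).}
The derivation of (\ref{key}) applies to the reference sectors themselves. For $q=2$, both $r$ and $L$ are then replaced by $r'$, so the last two terms of (\ref{key}) are $O(1)$. Moreover $r'\le m/s$ and (\ref{rough}) give $E_B-E_S\ge m/2$.

Thus in each reference sector, on states orthogonal to the ground state $\Omega$ of $H_0$,
\be
H^R\ge\bra\Omega|H^R|\Omega\ket+\Delta/4-C .
\ee
By the min-max principle the gap is at least $\Delta/4-C\ge2\gamma$.

Now (G) holds at $\lambda=0$, and the finitely many gaps are continuous in $\lambda$. Let $\lambda^*$ be the largest $\lambda\le1$ for which (G) holds. All the gaps at $\lambda^*$ are at least $2\gamma$, so $\lambda^*<1$ would contradict continuity. Hence (G) and (\ref{key}) hold at $\lambda=1$, and $E_0=E_\vac$.

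\section{Results for a Static Quark-Antiquark Pair}

It remains to find how $E_S$ and $E_B$ depend on $r$. On the infinite lattice define $e_x(\pi)$ as the limit of the expectation value of $Z_{x,R}$ for $R\to\infty$, and put $\delta_x(\pi)=e_x(\pi)-e_x(\vac)$. Let $\Gamma$ be the line along the first axis. Let $\Gamma_+$ be the half-line that starts on the source at $0$, and $\Gamma_-$ the half-line that ends on the source at $r\hat1$. Let $B_\pm$ be single mesons at these two sources. Define
\begin{align}
\sigma&=s+\tfrac12\sum_{x:\,x_1\in\{0,1\}}\delta_x(\Gamma),\qquad
2M=2m+\sum_x\big[\delta_x(B_+)+\delta_x(B_-)\big],\label{sigma}\\
c&=\sigma-s+\sum_x\big[\delta_x(\Gamma_+)-{\bf 1}_{x_1\ge0}\,\delta_x(\Gamma)\big]
+\sum_x\big[\delta_x(\Gamma_-)-{\bf 1}_{x_1\le r}\,\delta_x(\Gamma)\big].
\end{align}
By (\ref{compare}), each summand decays faster than any power of the distance from the axis or from the relevant source. By translation symmetry, $\sigma$, $c$ and $M$ do not depend on $r$. By (\ref{exact}), $2M$ is the sum of the exact infinite-volume energies of the two isolated mesons.

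We compare the periodic and infinite lattices on cubes of radius $\ell/4$, at a total cost $\ell^3f(\ell/4)\le f(r)$. We then replace $S$ by $\Gamma_+$ for $x_1<r/2$ and by $\Gamma_-$ for $x_1>r/2$, and likewise $B$ by $B_\pm$. By (\ref{compare}) this costs another $f(r)$. The sum of $\delta_x(\Gamma)$ over $0\le x_1\le r$ is $(r+1)(\sigma-s)$. Therefore
\be
|E_S-E_0-\sigma r-c|\le f(r),\qquad |E_B-E_0-2M|\le f(r).
\label{branches}
\ee

If $r\le4m/s$, then $L\ge r/4$ and the term $rf(L)$ in (\ref{key}) is itself of the form $f(r)$. If $r>4m/s$, then (\ref{rough}) gives $E_S-rf(L)\ge E_B+s/3$, so the states with $\Pi=1$ lie well above $E_B$ in both bounds of (\ref{key}). In either case the min-max principle, applied to (\ref{key}) and combined with (\ref{branches}), gives our main result.

\begin{theorem}\label{T2}
There are absolute constants $\Delta_0$, $C$ and $C_p$ $(p=1,2,\dots)$ with the following property. Let $\Delta=\min(\frac23g^2,m)\ge\Delta_0$. The numbers $\sigma,c,M$ depend only on $g$ and $m$, and $|\sigma-\frac23g^2|$, $|c|$ and $|M-m|$ are at most $C$. For every odd $r$, every even $\ell\ge4r$ and every $p$,
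\[
\big|V(r)-\min(\sigma r+c,\,2M)\big|\le C_p\,r^{-p}.
\]
At most two levels, counted with multiplicity, lie below $E(r)+\Delta/5$. If $|\sigma r+c-2M|\le\Delta/6$, the second level is within $C_p\,r^{-p}$ of $E_0+\max(\sigma r+c,\,2M)$.
\end{theorem}

The string thus breaks at $r_b=(2M-c)/\sigma$, which grows without bound with $m$. The last two statements justify, in this regime, the two-state description used in \cite{Drummond,Bali}. They also show that the splitting at the crossing is smaller than any power of $1/r_b$.

\medskip\noindent{\it Effect of the pairs on the string tension.}
Let $m\ge7s$, so that $\gamma=s/10$. We expand $G_x(\lambda)$ in (\ref{HR}) and (\ref{sigma}) about $\lambda=0$, on a finite lattice, and then let $\ell\to\infty$. Derivatives are computed from $\partial_\lambda\cU=iD\,\cU$ and
\be
\partial_\lambda\tau_t(A)=i\int_0^tdu\,[\tau_u(W),\tau_t(A)] .
\ee
Each derivative adds a commutator with a sum of quasi-local terms, together with a time integral that supplies a factor $O(1/\gamma)$. By (\ref{LR}), such commutators preserve approximability in the sense of (\ref{loc}), with bounds that grow polynomially in the times. So $\partial_\lambda^3G_x$ is within $\gamma^{-3}f(R)$ of an operator supported in $Q_R(x)$. The remainder after second order in $\lambda$ therefore contributes $O(g^{-6})$ to $\sigma$.

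The zeroth-order term vanishes, because every term of $W_x$ changes the triality of a link. The second-order term is $O(\gamma^{-2})$ times products of three terms of $W$ near $x$. Three hops cannot restore the number of fermions on the even sites, so one factor must be a plaquette. This contribution is again $O(g^{-6})$.

The first-order term is supported in $Q_3(x)$, where $\Gamma$ agrees with a reference string of length $7$. By (\ref{exact}) it contributes $-{\rm Re}\,\bra\Omega|W_x(H_0-E)^{-1}W|\Omega\ket$ to $e_x$, where $H_0\Omega=E\Omega$. Triality forces the two factors to belong to the same link or the same plaquette. Plaquettes give $O(g^{-6})$. A link without flux gives $-\frac34(2m+s)^{-1}$, as it does in the vacuum.

On the string, pair creation multiplies the link state by a matrix element of $U$ or of $U^\dagger$, on alternate links. Let $P_\rho$ project the link on the representation $\rho$. By Schur's lemma $\sum_{ij}U_{ij}^*P_\rho U_{ij}$ is a multiple of the identity on the triplet link states, and its trace gives the multiple as $\frac13\dim\rho$ for each $\rho$ in the product. The same holds with $U^\dagger$. The total weight $\frac34$ is therefore shared as follows.
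\begin{center}
\begin{tabular}{c|cc|cc}
 &\multicolumn{2}{c|}{$3\otimes\bar3$}&\multicolumn{2}{c}{$3\otimes3$}\\
$\rho$&$1$&$8$&$\bar3$&$6$\\ \hline
fraction&$1/9$&$8/9$&$1/3$&$2/3$\\
energy denominator&$2m-s$&$2m+\frac54s$&$2m$&$2m+\frac32s$
\end{tabular}
\end{center}
On both kinds of link the mean denominator equals the vacuum value $2m+s$, and the variance is $s^2/2$. Averaging over the two kinds and subtracting the vacuum term, we obtain
\be
\sigma=s-\frac{3s^2}{16\,(2m+s)}
\left[\frac1{(2m-s)(2m+\frac54s)}+\frac1{2m\,(2m+\frac32s)}\right]+O(g^{-6}),
\label{tension}
\ee
uniformly in $m\ge7s$. The coefficient is that of ordinary second-order perturbation theory. What has been added is the bound on the remainder and the link to the true potential.

With the quarks omitted, the same proof applies with $L=r$ and gives a string tension $s+O(g^{-6})$. The pair term in (\ref{tension}) is negative and of order $g^{-2}(s/m)^3$. Virtual pairs therefore strictly lower the tension whenever $7\le m/s\le g^{4/3}/C$. Since the string has finite length, $V$ determines $\sigma$ only to within $f(m/s)$. This uncertainty is negligible in (\ref{tension}) once $m/s$ exceeds any fixed positive power of $g$.

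Theorem~\ref{T1} holds at all couplings and masses. Theorem~\ref{T2} is restricted to strong coupling, to sea quarks that are heavy in lattice units, and to sources on a lattice axis, and we have not evaluated $\Delta_0$. Neither theorem makes a claim about the continuum limit or the physical value of $\sigma$. In the regime of Theorem~\ref{T2}, the linear potential sought in \cite{CD} does follow from the QCD Hamiltonian with all virtual pairs included. The colour flux produces it, and the pairs end it at $r_b$.

\end{document}
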